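\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Lm}{\Lambda}
\newcommand{\cy}{{\overline{\mathrm{cyc}}}}
\newcommand{\der}{\mathrm{Der}^+}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
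\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{The noncommutative Saito theorem for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the noncommutative Saito theorem of Hua and Zhou from complete free algebras to all finite quivers, over any field of characteristic zero. A Jacobi-finite superpotential has vanishing Hochschild class if and only if it is right equivalent to a weighted-homogeneous one with rational weights, and there is a canonical choice of weights. For an arbitrary superpotential, we prove that positive weights exist if and only if the Jacobi algebra has a positive grading. For Jacobi-finite superpotentials of order at least three on symmetric quivers, the canonical weights lie strictly between $0$ and $1/2$. In contrast, we exhibit a rigid Jacobi-finite superpotential which requires a negative weight in every coordinate system.
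\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero and let $F$ be the complete path algebra of a finite quiver $Q$, with arrow ideal $\fm$. A \emph{superpotential} $\Phi$ is a formal linear combination of cycles of length at least two, taken up to rotation. Its cyclic derivatives generate a closed ideal $J$, and $\Lm=F/J$ is its \emph{Jacobi algebra}. One calls $\Phi$ \emph{Jacobi-finite} if $\dim\Lm<\infty$, and \emph{quasi-homogeneous} if its class $[\Phi]$ in $\Lm/[\Lm,\Lm]^{cl}$ is zero. Writing $\pi$ for the projection $F\to F/[F,F]^{cl}$, the latter condition reads $\Phi\in\pi(J)$.

Given rational weights $r=(r_a)_{a\in Q_1}$, we say that $\Phi$ is \emph{weighted-homogeneous of type $r$} if each of its cycles has weight $1$. We say that $r$ is \emph{a type of $\Phi$} if this holds after a right equivalence. The starting point of this paper is the following analogue of Saito's theorem \cite{Sait} on isolated hypersurface singularities.

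\begin{theorem}[Hua--Zhou \cite{HZ1}]\label{HZ}
Assume that $k$ is algebraically closed and $Q$ has one vertex. A Jacobi-finite superpotential of order $\geq3$ is quasi-homogeneous if and only if it has a type with all weights in the open interval $(0,1/2)$. Such a type is unique up to permutation.
\end{theorem}

These hypotheses force $Q$ to have at most two loops (\cite{IS}, \cite[Appendix A]{BW}). The companion Mather--Yau theorem is known for all quivers \cite{HZ2}, and so is the criterion for finite determinacy \cite{HZ3}. We determine what happens to the three assertions of Theorem \ref{HZ}, namely existence, uniqueness and positivity of the weights, in the same generality.

We use a condition that is much weaker than Jacobi-finiteness. Replace each arrow $a$ by a commuting variable $x_a$, so that $\Phi$ becomes a power series $f$ and a cycle $c$ becomes a monomial $x^c$. We call $\Phi$ \emph{isolated} if $x^c$ is nilpotent modulo the partial derivatives of $f$ for every cycle $c$ of positive length. For one vertex, this says that $f$ has an isolated critical point. Jacobi-finite superpotentials are isolated, and so are the rigid ones of \cite{DWZ}.

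\begin{maintheorem}\label{A}
Let $\Phi$ be a superpotential on a finite quiver $Q$.
\begin{enumerate}
\item[(1)] $\Phi$ has a type if and only if $\Phi\in\pi(\fm J)$. If $\Phi$ is isolated, or if $Q$ has no loops, this holds if and only if $\Phi$ is quasi-homogeneous.
\item[(2)] If $\Phi$ has a type, then it has one minimizing $\sum_a(r_a-\half)^2$. This \emph{canonical type} is unique up to permutations of parallel arrows.
\end{enumerate}
\end{maintheorem}

Positivity of the weights is decided by the Jacobi algebra alone, with no hypothesis on $Q$ or $\Phi$. We say that $\Lm$ is \emph{positively graded} if $\Lm=\prod_{d\geq0}\Lm_d$ topologically, where $\Lm_d\Lm_e\subseteq\Lm_{d+e}$ and $\Lm_0$ is spanned by the vertices.

\begin{maintheorem}\label{B}
A superpotential on a finite quiver has a type with all weights positive if and only if its Jacobi algebra is positively graded.
\end{maintheorem}

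A quiver is \emph{symmetric} if it has as many arrows $i\to j$ as arrows $j\to i$, for all $i,j$. A \emph{shift} of $r$ is a tuple $(r_a+g_{s(a)}-g_{t(a)})_a$ with $g\in\QQ^{Q_0}$. Shifts do not change the weights of cycles, and they are trivial for one vertex. The next result therefore contains Theorem \ref{HZ}.

\begin{maintheorem}\label{C}
Let $\Phi$ be an isolated superpotential of order $\geq3$ on a symmetric quiver.
\begin{enumerate}
\item[(1)] $\Phi$ is quasi-homogeneous if and only if it has a type with all weights positive. Any two types of $\Phi$ agree up to a shift and a permutation of parallel arrows.
\item[(2)] If $\Phi$ is quasi-homogeneous and Jacobi-finite, then all weights of its canonical type lie in $(0,1/2)$.
\end{enumerate}
\end{maintheorem}

The literal extension of Theorem \ref{HZ} to all quivers is false.

\begin{maintheorem}\label{D}
There is a rigid, hence quasi-homogeneous, Jacobi-finite superpotential on a quiver without loops or $2$-cycles such that each of its types has a negative weight.
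\end{maintheorem}

In particular, even up to right equivalence, the condition $[\Phi]=0$ is strictly weaker than quasi-homogeneity in the sense of Davison \cite{Dav}, which asks for nonnegative weights. Positive weights appear as a hypothesis in \cite{Pre} and in the determinacy bounds of \cite{HZ3}. Theorems \ref{B} and \ref{C} give coordinate-free tests for that hypothesis.

We comment on the origin of the methods. Theorem \ref{A}(1) adapts the Jordan--Chevalley argument of \cite{Sait,HZ1}. The canonical type is modelled on Nikolayevsky's pre-Einstein derivation of a Lie algebra \cite{Nik}. Theorem \ref{B} has commutative precursors in the work of Xu--Yau \cite{XY} and Epure--Schulze \cite[Theorem 4.6]{ES}, and the device of inverting the grading derivation is used there. For non-isolated singularities, \cite{ES} obtains an Euler vector field vanishing at the origin. The new step here is to control its eigenvalues. For graded $3$-Calabi--Yau algebras, compare also \cite{Boc}. The use of Krull's height theorem in Theorem \ref{C} follows \cite{Sait,HZ1}. With several vertices, we apply it after setting the arrows of a tree equal to $1$.

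Section \ref{sec:pre} fixes notation. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:Euler}, \ref{sec:graded} and \ref{sec:sym} respectively. Section \ref{sec:ex} contains the proof of Theorem \ref{D} and two further examples on the sharpness of the hypotheses.

\section{Preliminaries}\label{sec:pre}

Paths are composed from left to right, so an arrow $a$ lies in $e_{s(a)}Fe_{t(a)}$. Let $l\subseteq F$ be the span of the vertex idempotents $e_i$, and put $F_\cy=F/[F,F]^{cl}$. Superpotentials are the elements of $\pi(\fm^2)$, and those in $\pi(\fm^3)$ have \emph{order $\geq3$}. The cyclic derivative is given on cycles by $D_a(c)=\sum_{c=uav}vu$. A \emph{right equivalence} is an automorphism of $F$ fixing $l$ pointwise. Right equivalences transport Jacobi ideals \cite[Proposition 3.7]{DWZ}. A superpotential is \emph{rigid} if $\pi(J)=\pi(\fm)$.

All derivations vanish on $l$. Let $\der$ be the Lie algebra of derivations of $F$ preserving $\fm$. Each $\xi\in\der$ has a \emph{linear part} $\bar\xi$, which acts on $V=\fm/\fm^2$ and preserves the blocks $V_{ij}=e_iVe_j$. For weights $r$, let $E_r$ be the derivation $a\mapsto r_aa$. Thus $\Phi$ is weighted-homogeneous of type $r$ exactly when $E_r\Phi=\Phi$.

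For every derivation $\xi$ one has
\begin{equation}\label{tangent}
\xi\Phi=\sum_a\pi\big(\xi(a)D_a\Phi\big).
\end{equation}
The spaces $F$ and $F_\cy$ are linearly compact, so continuous linear maps between their closed subspaces, or finite sums of these, have closed image. It follows that $\fm J+J\fm$ is closed, and that for $p\geq0$ the subspace
\begin{equation}\label{image}
\pi(\fm^pJ)=\{\xi\Phi:\xi(a)\in\fm^p\text{ for all }a\in Q_1\}
\end{equation}
is closed; see \cite[Section 3]{HZ3}. We call $\xi\in\der$ an \emph{Euler derivation} of $\Phi$ if $\xi\Phi=\Phi$. By \eqref{image}, one exists if and only if $\Phi\in\pi(\fm J)$.

Let $k[[x]]=k[[x_a:a\in Q_1]]$. Let $\iota$ be the homomorphism from $F$ to the $Q_0\times Q_0$ matrices over $k[[x]]$ that sends $a$ to $x_a$ times the $(s(a),t(a))$ matrix unit. The series $f$ of the introduction is $\tr\iota(\Phi)$. The only possibly nonzero entry of $\iota(D_a\Phi)$ is $\partial_af=\partial f/\partial x_a$. We write $(\partial f)$ for the ideal generated by these partial derivatives.

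\begin{lemma}\label{isolated}
Being isolated is invariant under right equivalence. If $F_\cy/\pi(J)$ is finite dimensional, for instance if $\Phi$ is Jacobi-finite or rigid, then $\Phi$ is isolated.
\end{lemma}
\begin{proof}
Through $\iota$, a right equivalence $H$ induces an automorphism of $k[[x]]$. This automorphism sends $f$ to $\tr\iota(H\Phi)$ and preserves the ideal generated by the monomials $x^c$. The first claim follows. For the second, the cycles $c,c^2,\ldots$ are linearly dependent modulo $\pi(J)$. Applying $\tr\iota$ shows that $(\partial f)$ contains a unit multiple of a power of $x^c$.
\end{proof}

\begin{lemma}\label{constant}
Suppose that $\Phi$ is isolated or that $Q$ has no loops. Then every derivation $\xi$ with $\xi\Phi=\Phi$ belongs to $\der$.
\end{lemma}
\begin{proof}
Otherwise some $\xi(a)$ has a nonzero constant term. Then $a$ is a loop, so $x_a^N\in(\partial f)$ for some $N$. Through $\iota$, we obtain a derivation $v$ of $k[[x]]$ such that $vf=f$ and $v(x_a)$ is a unit. Differentiating $vf=f$ shows that $v$ preserves $(\partial f)$. Hence this proper ideal contains the unit $v^N(x_a^N)$, a contradiction.
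\end{proof}

\section{Euler derivations and the canonical type}\label{sec:Euler}

In this section we prove Theorem \ref{A}. It will follow from a more precise statement, in which $\|\cdot\|$ is the Euclidean norm on $\QQ^{Q_1}$ and $\half$ is the constant tuple.

\begin{theorem}\label{canonical}
If $\Phi\in\pi(\fm J)$, then $\Phi$ has a type $r$ with the following property. For every type $s$ of $\Phi$ there is a tuple $r'$, obtained from $r$ by permuting parallel arrows, such that some superpotential right equivalent to $\Phi$ is weighted-homogeneous of both types $r'$ and $s$, and
\[
\|s-\half\|^2=\|r-\half\|^2+\|s-r'\|^2 .
\]
\end{theorem}

Two lemmas are needed. Put
\[
\fs=\{\bar\xi:\xi\in\der,\ \xi\Phi=0\},\qquad \fe=\{\bar\xi:\xi\in\der,\ \xi\Phi=\Phi\}.
\]
If $\fe$ is nonempty, it is an affine space over $\fs$. The span $\fg$ of $\fe$ and $\fs$ is a Lie algebra with $[\fg,\fg]\subseteq\fs$. For an endomorphism $L$ with eigenvalues in $k$ and a $\QQ$-linear map $\psi:k\to\QQ$, let $\psi(L)$ act as $\psi(\lambda)$ on the generalized $\lambda$-eigenspace of $L$.

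\begin{lemma}\label{Jordan}
Let $\xi\in\der$ satisfy $\xi\Phi=b\Phi$ with $b\in k$, and suppose that the eigenvalues of $\bar\xi$ lie in $k$.
\begin{enumerate}
\item[(1)] There are a right equivalence $H$ and scalars $\lambda=(\lambda_a)$ such that $E_\lambda H^{-1}\Phi=bH^{-1}\Phi$, and the class of $H(a)$ in $V$ is a generalized $\lambda_a$-eigenvector of $\bar\xi$. If $\xi$ commutes with some $E_s$, then $H$ can be chosen to commute with $E_s$.
\item[(2)] For every $\QQ$-linear $\psi:k\to\QQ$ there is $\eta\in\der$ with $\bar\eta=\psi(\bar\xi)$ and $\eta\Phi=\psi(b)\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues of $\xi$ on $F/\fm^N$ are sums of eigenvalues of $\bar\xi$, so they lie in $k$. Let $F_\mu$ be the inverse limit over $N$ of the generalized $\mu$-eigenspaces. The transition maps are surjective, each $F_\mu$ is an $l$-bimodule, and $F_\mu F_\nu\subseteq F_{\mu+\nu}$ by the Leibniz rule.

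Choose a basis of each $V_{ij}$ consisting of generalized eigenvectors, index it by the arrows $a:i\to j$, and lift it to elements $H(a)\in\fm\cap e_iF_{\lambda_a}e_j$. This defines an automorphism $H$. If $\xi$ commutes with $E_s$, make these choices within each weight space of $E_s$, so that $H(a)$ has weight $s_a$.

The images under $H$ of the cycles of length less than $N$, up to rotation, form a basis of $F_\cy/\pi(\fm^N)$. Each is a generalized eigenvector of $\xi$, whose eigenvalue is the $\lambda$-weight of the cycle. Hence only cycles of $\lambda$-weight $b$ occur in $H^{-1}\Phi$. This proves (1). For (2), take $\eta=HE_{\psi(\lambda)}H^{-1}$.
\end{proof}

In particular, if an element of $\fe$ has rational eigenvalues, then its eigenvalues on the blocks $V_{ij}$ form a type of $\Phi$.

\begin{lemma}\label{basechange}
The formation of the linear space $\fs$ and the affine space $\fe$ commutes with extension of the field $k$.
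\end{lemma}
\begin{proof}
Regard $L\in\prod\End(V_{ij})$ as a derivation sending arrows to linear combinations of arrows. By \eqref{image}, $L$ is the linear part of some $\xi$ with $\xi\Phi=b\Phi$ if and only if $L\Phi-b\Phi\in\pi(\fm^2J)+\pi(\fm^N)$ for all $N$. For each $N$, this condition defines a subspace of the finite dimensional space of pairs $(L,b)$, compatibly with field extension. These subspaces decrease, so they stabilize.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{canonical}}]
We first work over an algebraic closure $\bar k$. The subspace
\[
\fn=\{N\in\fs:\tr(NS)=0\text{ for all }S\in\fs\}
\]
is an ideal of $\fg$. Let $N\in\fn$ have eigenvalues $\lambda_a$, and let $\psi:\bar k\to\QQ$ be $\QQ$-linear. By Lemma \ref{Jordan} we have $\psi(N)\in\fs$, so $\sum\lambda_a\psi(\lambda_a)=0$. Applying $\psi$ gives $\sum\psi(\lambda_a)^2=0$. As $\psi$ is arbitrary, $N$ is nilpotent. By Engel's theorem, $\fn$ acts as zero on every composition factor of the $\fg$-module $V$.

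Consequently, for $L_1\in\fe$, the functional $S\mapsto\tr((L_1-\half)S)$ on $\fs$ vanishes on $\fn$. The trace form is nondegenerate on $\fs/\fn$. Subtracting a suitable element of $\fs$ from $L_1$, we obtain $L\in\fe$ with
\begin{equation}\label{orth}
\tr\big((L-\half)S\big)=0\qquad\text{for all }S\in\fs .
\end{equation}
By Lemma \ref{basechange}, this is a linear system defined over $k$, so we may take $L$ defined over $k$.

Let $r_a$ be the eigenvalues of $L$, indexed blockwise by the arrows. If $\psi(1)=0$, then $\psi(L)\in\fs$ and so $\sum(r_a-\half)\psi(r_a)=0$. Applying $\psi$ gives $\psi(r_a)=0$ for all $a$. Therefore every $r_a$ is rational, and $r$ is a type of $\Phi$ over $k$. Note also that $[L,\fs]\subseteq\fn$, because
\[
\tr([L,S]S')=\tr(L[S,S'])=\half\tr[S,S']=0\qquad(S,S'\in\fs).
\]

Now let $s$ be any type. Applying a right equivalence to $\Phi$ and conjugating $L$ accordingly, we may assume $E_s\Phi=\Phi$. Choose an Euler derivation $\xi$ over $k$ with $\bar\xi=L$. Let $\xi_0(a)$ be the part of $\xi(a)$ of $s$-weight $s_a$. Then $\xi_0$ commutes with $E_s$, and the weight one part of \eqref{tangent} shows that $\xi_0\Phi=\Phi$.

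The linear part $L_0$ of $\xi_0$ is the component of $L$ in the kernel of the diagonalizable operator $\operatorname{ad}\bar E_s$. Thus $L-L_0=p(\operatorname{ad}\bar E_s)L$ for a polynomial $p$ without constant term. Since $[\bar E_s,L]=[\bar E_s-L,L]\in\fn$, we get $L-L_0\in\fn$. Hence $L_0$ satisfies \eqref{orth} and has the same eigenvalues as $L$ on each $V_{ij}$.

Lemma \ref{Jordan}(1), applied to $\xi_0$ and $E_s$, gives $r'$ and a superpotential that is weighted-homogeneous of both types. Finally, \eqref{orth} for $L_0$ with $S=\bar E_s-L_0$ reads $\sum(r'_a-\half)(s_a-r'_a)=0$. This is the norm identity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
If $\Phi$ has a type, then it has an Euler derivation, so $\Phi\in\pi(\fm J)$. The converse and part (2) follow from Theorem \ref{canonical}. The remaining assertion follows from \eqref{image} and Lemma \ref{constant}.
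\end{proof}

\section{Positively graded Jacobi algebras}\label{sec:graded}

We prove Theorem \ref{B} in a slightly stronger form. Let $\fr=\fm/J$ be the radical of $\Lm$.

\begin{theorem}\label{graded}
The following are equivalent for any superpotential $\Phi$.
\begin{enumerate}
\item[(1)] $\Phi$ has a type with all weights positive.
\item[(2)] $\Lm$ is positively graded.
\item[(3)] Some derivation of $\Lm$ preserves $\fr$ and has positive rational eigenvalues on $\fr/\fr^2$.
\end{enumerate}
\end{theorem}

The weights in (1) need not be proportional to the given degrees. For example, the Jacobi ideal of $x^3+y^3$ is homogeneous for all degrees of $x$ and $y$. We will build an Euler derivation from the grading and compute its eigenvalues along a composition series.

\begin{lemma}\label{central}
Assume $k=\bar k$. Let $\fh$ be a Lie algebra of endomorphisms of a finite dimensional space $U$, and let $L\in\fh$ have positive rational eigenvalues. Then some element of $L+[\fh,\fh]$ acts on every composition factor of $U$ by a positive rational scalar.
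\end{lemma}
\begin{proof}
The image of $\fh$ acting on the direct sum of the composition factors has a faithful semisimple representation. It is therefore reductive, that is, the direct sum of its centre and its derived algebra. So some element of $L+[\fh,\fh]$ has central image. By Schur's lemma it acts on each factor by a scalar. Taking traces shows that this scalar is the mean of the eigenvalues of $L$ on that factor.
\end{proof}

Put $R=J/(\fm J+J\fm)$. This is a finite dimensional discrete space, spanned by the classes of the $D_a\Phi$. Let $U=V^*=\bigoplus U_{ij}$, with basis $a^\vee$ dual to the arrows. Consider the closed subspace
\[
P=\{\Psi\in\pi(\fm^2):D_a\Psi\in J\text{ for all }a\}.
\]
Each $\Psi\in P$ defines a map $d_\Psi:U\to R$, $a^\vee\mapsto D_a\Psi$, which sends $U_{ij}$ into $e_jRe_i$. The map $d_\Phi$ is surjective. For $\xi\in\der$, let $\xi^T$ be the transpose of $\bar\xi$. If $\xi J\subseteq J$, let $\xi_R$ be the induced operator on $R$.

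\begin{lemma}\label{chain}
Let $\xi\in\der$ and $\Psi\in P$.
\begin{enumerate}
\item[(1)] $\xi J\subseteq J$ if and only if $\xi\Phi\in P$. In this case $\xi\Psi\in P$ and $d_{\xi\Psi}=\xi_Rd_\Psi+d_\Psi\xi^T$.
\item[(2)] There exists $X\in\prod\End(U_{ij})$ with $d_\Phi X=d_\Psi\xi^T$. For every such $X$ there is $\zeta\in\der$ with $\zeta^T=X$ and $\zeta\Phi=\xi\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi(a)=\sum_pc_{a,p}\,p$ as a sum over paths. Checking on a single cycle gives
\[
D_b(\xi\Psi)=\xi(D_b\Psi)+\sum_{a,p}\ \sum_{p=ubv}c_{a,p}\,v(D_a\Psi)u .
\]
All terms of the last sum lie in $J$, and those with $p\neq b$ lie in $\fm J+J\fm$. This proves (1).

In (2), $X$ exists because $d_\Phi$ is surjective on each block. Choose any $\zeta_1\in\der$ with $\zeta_1^T=X$. By \eqref{tangent}, modulo $\pi(\fm^2J)$ we have $\xi\Psi-\zeta_1\Phi\equiv\sum_b\pi(b\,h_b)$, where $h_b\in J$ represents $(d_\Psi\xi^T-d_\Phi X)(b^\vee)=0$. So $h_b\in\fm J+J\fm$, and hence $\xi\Psi-\zeta_1\Phi\in\pi(\fm^2J)$. By \eqref{image}, we can correct $\zeta_1$ by a derivation with zero linear part.
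\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{graded}}]
For (1)$\Rightarrow$(2), clear the denominators of the weights and note that the cyclic derivatives are homogeneous. For (2)$\Rightarrow$(3), take the derivation that acts as $d$ on $\Lm_d$.

Assume (3). Lifting the values on the arrows gives $\delta\in\der$ with $\delta J\subseteq J$. Its linear part preserves $V'=(J+\fm^2)/\fm^2$ and has positive rational eigenvalues on $V/V'=\fr/\fr^2$. After adding a derivation with values in $J$, we may assume that $\bar\delta$ is the identity on $V'$. Then all eigenvalues of $\bar\delta$ are positive rational numbers.

Extend scalars to $\bar k$ and consider the Lie algebra
\[
\fh=\{\xi^T:\xi\in\der,\ \xi J\subseteq J\}\subseteq\End(U).
\]
By Lemma \ref{central}, we may change $\delta$ so that $W=\delta^T$ acts by a positive rational scalar on every composition factor of the $\fh$-module $U$. Then $\delta$ has positive rational eigenvalues on each $\fm/\fm^n$. Since $R$ is a subquotient of one of these spaces, the same holds for $\delta_R$. Moreover, $\delta$ is invertible on $\pi(\fm^2)$. Its inverse preserves $P$, because $P$ is closed and its image in each $\pi(\fm^2)/\pi(\fm^n)$ is $\delta$-stable.

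Fix a block and a composition series $0=U_0\subset U_1\subset\cdots\subset U_q=U_{ij}$. Put $R_p=d_\Phi(U_p)$ and $N=U_{ij}\cap\ker d_\Phi$. We claim that
\begin{equation}\label{flag}
N\subseteq U_1,\qquad d_\Psi(U_p)\subseteq R_p\ \ \text{for all }\Psi\in P,\qquad \delta_R(R_p)\subseteq R_p .
\end{equation}
Lemma \ref{chain} with $\Psi=0$ shows that $\Hom(U_{ij},N)\subseteq\fh$. So every nonzero submodule of $U_{ij}$ contains $N$, which is the first inclusion. For the second, choose $X$ with $d_\Phi X=d_\Psi W$. The corresponding $\zeta$ satisfies $\zeta\Phi=\delta\Psi\in P$, so $X\in\fh$. As $W$ is invertible,
\[
d_\Psi(U_p)=d_\Psi W(U_p)=d_\Phi X(U_p)\subseteq R_p .
\]
The third inclusion follows from the second and the identity $\delta_Rd_\Phi=d_{\delta\Phi}-d_\Phi W$.

Now take $\Psi=\delta^{-1}\Phi\in P$, and choose $X$ with $d_\Phi X=d_\Psi W$. By Lemma \ref{chain}, $X$ lies in $\fh$ and is the transpose of an element of $\fe$. Let $W$ act on $U_p/U_{p-1}$ as the scalar $w$. By \eqref{flag}, we have the following identities of maps $U_p/U_{p-1}\to R_p/R_{p-1}$:
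\[
d_\Phi=d_{\delta\Psi}=(\delta_R+w)\,d_\Psi,\qquad d_\Phi X=w\,d_\Psi=w(\delta_R+w)^{-1}d_\Phi .
\]
Here $d_\Phi$ is bijective for $p\geq2$, and is surjective with kernel $N$ for $p=1$. Hence $X$ preserves $N$, and each of its eigenvalues on $U_{ij}/N$ has the form $w/(u+w)$ with $u,w\in\QQ_{>0}$. We are free to add to $X$ any map $U_{ij}\to N$, so we can also arrange $X|_N=\half$. Doing this in every block gives an element of $\fe$ over $\bar k$ with positive rational eigenvalues.

It remains to descend to $k$. By Lemma \ref{central} applied to $\fg$, some element of $\fe$ acts by positive rational scalars on all simple subquotients of the $\fg$-module $V\otimes\bar k$. By Lemma \ref{basechange}, its finitely many Galois conjugates lie in $\fe$ and have the same property. So does their average, which is defined over $k$. Lemma \ref{Jordan} now gives (1).
\end{proof}

\section{Noncommutative Saito theorem for symmetric quivers}\label{sec:sym}

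This section proves Theorem \ref{C}. Except in the proofs of its two statements, we assume that $Q$ is symmetric and that $\Phi$ is isolated, of order $\geq3$, and weighted-homogeneous of type $r$. We write $|c|$ for the weight of a cycle $c$.

Let $T$ be a possibly empty set of arrows whose underlying graph is a tree, and let $A$ be a set of arrows disjoint from $T$. Consider the substitution $\sigma$ that sets $x_a=1$ for $a\in T$, fixes $x_a$ for $a\in A$, and sets all other variables to zero. Give $x_a$ the degree $e_{t(a)}-e_{s(a)}\in\mathbb Z^{Q_0}$. A monomial is determined by its degree and its exponents outside $T$. Hence $\sigma$ is well defined and multiplicative on homogeneous series, such as the $\partial_af$. Put
\[
g_e=\sigma(\partial_ef)\quad(e\in Q_1\setminus T),\qquad \fa=(g_e:e\notin T)\subseteq k[[x_a:a\in A]].
\]
Every monomial of $g_e$ comes from a cycle $ep$ occurring in $\Phi$, where $p$ is a path of length $\geq2$ in $T\cup A$. We call $(T,A)$ \emph{admissible} if $x_a$ is nilpotent modulo $\fa$ for every $a\in A$. Admissibility passes to subsets of $A$.

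\begin{lemma}\label{Krull}
\begin{enumerate}
\item[(1)] If $a\in A$ is a loop, or forms a cycle with some arrows of $T$, then $x_a$ is nilpotent modulo $\fa$.
\item[(2)] If $(T,A)$ is admissible, then either some $g_e$ is a unit or at least $\#A$ of the $g_e$ are nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
At each vertex $i$ we have $\sum_{s(a)=i}x_a\partial_af=\sum_{t(a)=i}x_a\partial_af$. Removing the leaves of $T$ one at a time, we deduce that $\sigma(\partial_af)\in\fa$ for $a\in T$ as well. For the cycle $c$ in (1), write $(x^c)^N=\sum h_b\partial_bf$. We may take each $h_b$ homogeneous, and applying $\sigma$ gives (1). Part (2) is Krull's height theorem.
\end{proof}

\begin{prop}\label{positive}
Every loop has weight in $(0,1/2)$, every $2$-cycle has weight in $(0,1)$, and every cycle of positive length has positive weight.
\end{prop}
\begin{proof}
\emph{Loops.} Let $\rho$ and $\rho'$ be the least and the greatest weight of a loop at a given vertex. For a loop $x$ at this vertex, apply Lemma \ref{Krull} with $T=\varnothing$ and $A=\{x\}$. We find that $\Phi$ contains a cycle $yx^p$, where $y$ is a loop and $p\geq2$. If $\rho\leq0$, then a loop of weight $\rho$ gives $1\leq\rho'+2\rho$, so $\rho'\geq1$. A loop of weight $\rho'$ then gives $1\geq\rho+2\rho'\geq2-3\rho$, which is absurd. Hence $\rho>0$, and $1\geq\rho+2\rho'$ shows that $\rho'<1/2$.

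\emph{Cycles of length two.} Let $i\neq j$ be joined by arrows $a_1,\ldots,a_m:i\to j$ and $b_1,\ldots,b_m:j\to i$, with weights $\alpha_1\leq\cdots\leq\alpha_m$ and $\beta_1\leq\cdots\leq\beta_m$. Any pair with $T=\{a_p\}$ and $A\subseteq\{b_1,\ldots,b_m\}$ is admissible, and no $g_e$ is a unit. If $g_e\neq0$, then
\begin{equation}\label{two}
1=z+(\text{a nonempty sum of weights }|a_pb|\text{ with }b\in A).
\end{equation}
Here $z$ is the weight of $e$ if $e$ is a loop. Otherwise it is the weight of a $2$-cycle formed by $e$ and an arrow of $T\cup A$.

Suppose that $\alpha_m+\beta_1\geq1$, and take $T=\{a_m\}$ and $A=\{b_1,\ldots,b_m\}$. By \eqref{two}, $g_e\neq0$ forces $z\leq0$, so $e\in\{a_1,\ldots,a_{m-1}\}$. This contradicts Lemma \ref{Krull}(2). Thus $\alpha_m+\beta_1<1$, and likewise $\alpha_1+\beta_m<1$.

For $T=\{a_1\}$ and $A=\{b_1\}$ we therefore have $z<1$ in \eqref{two}, so $\alpha_1+\beta_1>0$. Hence all $2$-cycles have positive weight. For $T=\{a_m\}$ and $A=\{b_m\}$ we now have $z>0$, so $\alpha_m+\beta_m<1$.

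\emph{Longer cycles.} It suffices to treat simple cycles, meaning those without repeated vertices. Let $c$ be a simple cycle of least weight, and suppose that $|c|\leq0$. Let $A$ consist of one arrow of $c$ and let $T$ consist of the others. By Lemma \ref{Krull}, $\Phi$ contains a cycle $ep$ with $p$ running along $c$. Deleting the full turns from $p$ gives a cycle $ep_1$ with $|ep_1|\geq1$. In particular, $e$ is not a loop. Write $c=p_1p_2$, and choose an arrow $e'$ opposite to $e$. Then $e'p_2$ is a simple cycle, and
\[
|c|=|ep_1|+|e'p_2|-|ee'|>|e'p_2| .
\]
This contradicts the choice of $c$.
\end{proof}

\begin{proof}[\textbf{Proof of statement (1) of Theorem \ref{C}}]
By Theorem \ref{A}, $\Phi$ is quasi-homogeneous if and only if it has a type. Suppose that it does, and let $r$ be its canonical type. By Lemma \ref{isolated} and Proposition \ref{positive}, there is a rational $\varepsilon>0$ such that every cycle has nonnegative weight for the tuple $(r_a-\varepsilon)$. Let $g_i$ be the least weight, for this tuple, of a path ending at $i$. Then $r_a+g_{s(a)}-g_{t(a)}\geq\varepsilon$ for all $a$. This is a positive type.

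Let $s$ be any type, and take $r'$ as in Theorem \ref{canonical}. Then $s+\lambda(r'-s)$ is a type for every $\lambda\in\QQ$. All these types are positive on cycles, so $r'-s$ vanishes on every cycle. Since every arrow has an opposite arrow, $r'$ is a shift of $s$.
\end{proof}

For statement (2) we need two more lemmas, in which $\Phi$ is also assumed to be Jacobi-finite. Define a symmetric bilinear form on $\QQ^{Q_0}$ by
\[
C(x,y)=\sum_ix_iy_i-\sum_a(\half-r_a)\big(x_{s(a)}y_{t(a)}+x_{t(a)}y_{s(a)}\big).
\]
It is unchanged by shifts of $r$. Its off-diagonal entries are $\leq0$ by Proposition \ref{positive}.

\begin{lemma}\label{definite}
The form $C$ is positive definite.
\end{lemma}
\begin{proof}
Shift $r$ so that it is positive. For finite dimensional right $\Lm$-modules $X,Y$, we use the standard complex $M(X,Y)$ in degrees $0,\ldots,3$ (compare \cite[Theorem 7.6]{JS}):
\[
\bigoplus_i\Hom(X_i,Y_i)\to\bigoplus_a\Hom(X_{s(a)},Y_{t(a)})\to\bigoplus_a\Hom(X_{t(a)},Y_{s(a)})\to\bigoplus_i\Hom(X_i,Y_i).
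\]
The first map takes commutators with the arrows, and the second is the linearization of the relations $D_a\Phi$. The third is the transpose of the first map of $M(Y,X)$. The middle maps of $M(X,Y)$ and $M(Y,X)$ are blocks of the Hessian of the trace of $\Phi$ at $X\oplus Y$, and are transposes of each other. The cohomology groups are therefore
\[
\Hom_\Lm(X,Y),\quad\Ext^1_\Lm(X,Y),\quad\Ext^1_\Lm(Y,X)^*,\quad\Hom_\Lm(Y,X)^* .
\]
The Euler characteristic is zero, since $Q$ is symmetric.

Let $S_i$, $P_i$, $I_i$ be the simple, projective and injective modules at $i$. We first show that $P_i\cong I_i$, by arguments familiar from cluster-tilting theory \cite{KR,DK}. Taking $Y=P_i$ gives
\begin{equation}\label{additive}
\dim\Hom_\Lm(X,P_i)-\dim\Ext^1_\Lm(X,P_i)=\dim X_i .
\end{equation}
Let $X'$ be the kernel of a projective cover of $X$. Applying $\Hom_\Lm(-,P_i)$ to the resulting short exact sequence, and using \eqref{additive} for $X$ and its cover, gives $\dim\Hom_\Lm(X',P_i)=\dim X'_i$. Then \eqref{additive} for $X'$ gives $\Ext^2_\Lm(X,P_i)=\Ext^1_\Lm(X',P_i)=0$. So the minimal injective resolution has the form
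\[
0\to P_i\to I^0\xrightarrow{d}I^1\to0 ,
\]
and \eqref{additive} for simple $X$ shows that $I^0\cong I_i\oplus I^1$. Since $P_i$ is projective and $I^0$ is injective, every map $I^0\to I^1$ has the form $d\alpha+\beta d$. By minimality $d$ is a radical morphism, so all these maps are radical. One of them is a split surjection. Hence $I^1=0$ and $P_i\cong I_i$.

Now let $X,Y$ be graded, with dimension vectors $x,y$. To a homogeneous linear map of degree $w$, assign the weight $w$, $w-r_a$, $w-1+r_a$ or $w-1$, according to the term of $M(X,Y)$ in which it lies. The differentials preserve these weights. Take the alternating sum, over the four terms, of the total weight of a homogeneous basis. As $Q$ is symmetric, the contributions of the degrees $w$ cancel, leaving
\[
\sum_ar_ax_{s(a)}y_{t(a)}+\sum_a(r_a-1)x_{t(a)}y_{s(a)}+\sum_ix_iy_i=C(x,y).
\]

Take $X=S_j$ and $Y=P_i$, both generated in degree zero. The complex is exact for $j\neq i$. For $j=i$, its cohomology consists of the socle of $P_i$, of some weight $w_i\geq0$, and a one dimensional $H^3$ of weight $-1$. Thus $C(e_j,\underline{\dim}\,P_i)=\delta_{ij}(1+w_i)$. So both $v=\underline{\dim}\,\Lm$ and $Cv$ have positive entries. The lemma follows from the identity
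\[
C(x,x)=\sum_i\frac{(Cv)_i}{v_i}x_i^2-\sum_{i<j}C_{ij}v_iv_j\Big(\frac{x_i}{v_i}-\frac{x_j}{v_j}\Big)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{tree}
Let $T$ be a spanning tree of a full subquiver $Q'$, and shift $r$ so that it vanishes on $T$. Put $B=Q'_1\setminus T$ and $A=\{a\in B:r_a>1/2\}$. If $r_a<1$ for all $a\in B$ and $(T,A)$ is admissible, then $r_a>0$ for all $a\in B$.
\end{lemma}
\begin{proof}
Evaluating $C$ on the indicator vector of $Q'_0$ gives, by Lemma \ref{definite},
\begin{equation}\label{less}
\sum_{a\in B}(1-2r_a)<1 .
\end{equation}
List the arrows of $A$ as $a_1,a_2,\ldots$, with weights $\rho_1\geq\rho_2\geq\cdots$. For the pair $(T,\{a_1,\ldots,a_q\})$, the series $g_e$ vanishes unless $e\in B$. For $e\in B$ it has weight $1-r_e>0$, so it has no constant term. By Lemma \ref{Krull}(2), we can successively choose distinct arrows $b_1,b_2,\ldots\in B$ such that $g_{b_q}\neq0$ for the $q$-th pair.

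Then $1-r_{b_q}\geq\rho_q$. Hence $b_q\notin A$, and $a_q,b_q$ together contribute at least $0$ to \eqref{less}. If $r_{b_q}\leq0$, then $g_{b_q}$ has weight at least $1$ and so has no linear term. In that case $1-r_{b_q}\geq2\rho_q$, and the joint contribution is at least $2\rho_q>1$. Each remaining arrow of $B$ contributes at least $0$, and at least $1$ if its weight is $\leq0$. Thus any weight $\leq0$ in $B$ contradicts \eqref{less}.
\end{proof}

\begin{proof}[\textbf{Proof of statement (2) of Theorem \ref{C}}]
We may assume that $\Phi$ is weighted-homogeneous of its canonical type $r$.

First, there is at most one arrow $i\to j$ when $i\neq j$. To see this, use the notation in the proof of Proposition \ref{positive}. Let $Q'$ be the full subquiver on $\{i,j\}$ and take $T=\{a_m\}$. After the shift, the loops and the $b_q$ have weights in $(0,1)$, while $a_1,\ldots,a_{m-1}$ have weights $\leq0$. Lemmas \ref{Krull}(1) and \ref{tree} give $m=1$. So each arrow $a$ that is not a loop has a unique opposite $a^*$, and the pairs $\{a,a^*\}$ are the edges of a simple graph $G$.

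Next, consider a chordless cycle of $G$ of length $n\geq3$, and let $Q'$ be the full subquiver on its vertices. Let $c=a_1\cdots a_n$ and $c^*=a_n^*\cdots a_1^*$ be its two orientations. Put
\[
u=|c|,\qquad v=|c^*|,\qquad z_p=|a_pa_p^*|\in(0,1),\qquad\text{so that}\quad u+v=\sum_pz_p .
\]
We claim that $u=v=1$. By Lemma \ref{Krull}, $\Phi$ contains a cycle made of one arrow of $Q'$ and a path of length $\geq2$ along $c$. Its weight is a positive integer multiple of $u$, possibly plus the weight of a loop or a $2$-cycle. Hence $u\leq1$, with equality only if $c$ occurs in $\Phi$. The same holds for $v$ and $c^*$. If the claim fails, we may assume $u<1$.

Take $T=\{a_q:q\neq p\}$. After the shift, the arrows $a_q^*$ $(q\neq p)$, $a_p$ and $a_p^*$ have weights $z_q$, $u$ and $z_p-u$ respectively. Every arrow of $B$ except $a_p^*$ is covered by Lemma \ref{Krull}(1). So $z_p\leq u$ would contradict Lemma \ref{tree}, and we conclude that $z_p>u$ for all $p$. If $v<1$, then likewise $z_p>v$ for all $p$, which is incompatible with $u+v=\sum z_p$. Therefore $v=1$, the cycle $c^*$ occurs in $\Phi$, and
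\[
z_1+z_2\leq u+1-z_3<1 .
\]

Now take $T=\{a_1,a_3^*,\ldots,a_n^*\}$. After the shift, the arrows $a_1^*$, $a_q$ $(q\geq3)$, $a_2^*$ and $a_2$ have weights $z_1$, $z_q$, $1-z_1$ and $z_1+z_2-1$ respectively. The pair $(T,B\setminus\{a_2\})$ is admissible. Indeed, Lemma \ref{Krull}(1) covers all its variables except $x_{a_2^*}$. Modulo those variables, $g_{a_1^*}$ is a nonzero scalar multiple of $x_{a_2^*}$, because $c^*$ occurs in $\Phi$. Lemma \ref{tree} now gives $z_1+z_2>1$. This contradiction proves the claim.

The chordless cycles span the cycle space of $G$. By the claim, the function $a\mapsto r_a-r_{a^*}$ is therefore a coboundary. So $r$ has a shift $s$ with $s_a=s_{a^*}=|aa^*|/2$ for every arrow $a$ that is not a loop. All weights of $s$ lie in $(0,1/2)$ by Proposition \ref{positive}. Since $s$ is obtained by averaging $r_a$ and $r_{a^*}$, we have $\|s-\half\|<\|r-\half\|$ unless $s=r$. The minimality of $r$ gives $s=r$.
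\end{proof}

\section{Counterexamples}\label{sec:ex}

We use the following construction of Labardini-Fragoso \cite{LF}. Take a simplicial triangulation of a disc, and regard its interior vertices as punctures. The associated quiver has one vertex for each edge not contained in the boundary. It has one arrow for each corner of a triangle formed by two such edges, directed clockwise within the triangle. Let $\Phi$ be the sum of the $3$-cycles inside triangles and the cycles around the punctures. Since the surface has nonempty boundary, $\Phi$ is rigid and Jacobi-finite \cite[Section 4]{LF}.

\begin{proof}[\textbf{Proof of Theorem \ref{D}}]
Apply this construction to the surface of an icosahedron with one open face removed. There are $9$ punctures. Of the $20$ faces, exactly $10$ contain a vertex of the removed face. The other $10$, which we call \emph{inner}, have only punctures as vertices. The quiver has no loops or $2$-cycles.

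Two edges lie in at most one common face, and two edges at a puncture do so only when they are consecutive. So for each cycle $c$ occurring in $\Phi$, the full subquiver on the vertices of $c$ consists of the arrows of $c$ alone. A right equivalence induces an automorphism of the complete path algebra of this subquiver, which rescales each arrow modulo $\fm^2$. Hence $c$ occurs in every superpotential right equivalent to $\Phi$, and so $|c|=1$ for every type of $\Phi$.

It follows that the $45$ corners at the punctures have total weight $9$. They include the $30$ corners of the inner faces, which have total weight $10$. The remaining $15$ corners therefore have total weight $-1$.
\end{proof}

By Theorem \ref{A} this superpotential does have types. By Theorem \ref{B} its Jacobi algebra has no positive grading.

\begin{remark}
The last assertion of Theorem \ref{A}(1) fails without a hypothesis. On the quiver with three loops $x,y,z$, let $g=y^4+z^5+y^2z^3$ and $\Phi=\pi((1+x)g)$. Then $D_x\Phi=g$, so $\Phi$ is quasi-homogeneous. If $\Phi$ had an Euler derivation, then abelianizing and setting $x=0$ would give $g\in(\partial_yg,\partial_zg)$ in $k[[y,z]]$. But $g$ is congruent to $-y^2z^3/10$ modulo this ideal, and $y^2z^3$ spans the socle of the Milnor algebra of $g$. So $\Phi$ has no type.
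\end{remark}

\begin{remark}
In Theorem \ref{C}(2), Jacobi-finiteness cannot be dropped. Take loops $x,y$ at a vertex $1$, arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to1$, and
\[
\Phi=xa_2b_1+ya_2b_2+x^4+y^4+(a_1b_1)^4+2(a_1b_2)^4 .
\]
At a critical point of the polynomial $f$ over $\bar k$, the six terms take the values $t,-t,-t/4,t/4,-t/4,t/4$ for some $t$. If $t\neq0$, then the fourth power of the ratio of the first two terms equals both $1$ and $(x/y)^4(b_1/b_2)^4=2$. Hence $t=0$. This gives $x=y=a_1b_q=0$, and then $\partial_xf=\partial_yf=0$ gives $a_2b_q=0$. By the Nullstellensatz, $\Phi$ is isolated. It is weighted-homogeneous with $|a_1b_q|=1/4$ and $|a_2b_q|=3/4$. By Theorem \ref{C}(1), the weights of $a_1$ and $a_2$ differ by $1/2$ in every type, so they cannot both lie in $(0,1/2)$.
\end{remark}

\begin{thebibliography}{DWZ}
\bibitem[Boc]{Boc} R. Bocklandt, \emph{Graded Calabi Yau algebras of dimension 3}, J. Pure Appl. Algebra 212 (2008): 14--32.
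\bibitem[BW]{BW} G. Brown, M. Wemyss, \emph{Local normal forms of noncommutative functions}, arXiv:2111.05900.
\bibitem[Dav]{Dav} B. Davison, \emph{Refined invariants of flopping curves and finite-dimensional Jacobi algebras}, arXiv:1903.00659.
\bibitem[DK]{DK} R. Dehy, B. Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008), rnn029.
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008): 59--119.
\bibitem[ES]{ES} R. Epure, M. Schulze, \emph{Hypersurface singularities with monomial Jacobian ideal}, arXiv:2101.04069.
\bibitem[HZ1]{HZ1} Z. Hua, G. Zhou, \emph{Quasi-homogeneity of superpotentials}, arXiv:1808.03754; published as \emph{Quasi-homogeneity of potentials}, J. Noncommut. Geom. 15 (2021): 399--422.
\bibitem[HZ2]{HZ2} Z. Hua, G. Zhou, \emph{Noncommutative Mather--Yau theorem and its applications to Calabi--Yau algebras}, arXiv:1803.06128.
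\bibitem[HZ3]{HZ3} Z. Hua, G. Zhou, \emph{Finite determinacy and rigidity of quiver potentials}, arXiv:2610.35466.
\bibitem[IS]{IS} N. Iyudu, S. Shkarin, \emph{Golod--Shafarevich--Vinberg type theorems and finiteness conditions for potential algebras}, arXiv:2201.04479.
\bibitem[JS]{JS} D. Joyce, Y. Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012), no. 1020.
\bibitem[KR]{KR} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007): 123--151.
\bibitem[LF]{LF} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. 98 (2009): 797--839; arXiv:0803.1328.
\bibitem[Nik]{Nik} Y. Nikolayevsky, \emph{Einstein solvmanifolds and the pre-Einstein derivation}, Trans. Amer. Math. Soc. 363 (2011): 3935--3958.
\bibitem[Pre]{Pre} M. Pressland, \emph{A categorification of acyclic principal coefficient cluster algebras}, arXiv:1702.05352.
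\bibitem[Sai]{Sait} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971): 123--142.
\bibitem[XY]{XY} Y.-J. Xu, S. S.-T. Yau, \emph{Micro-local characterization of quasi-homogeneous singularities}, Amer. J. Math. 118 (1996): 389--399.
\end{thebibliography}
\end{document}
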